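\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{ex}[theorem]{Example}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{salg}[theorem]{Semi-algorithm}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\upto}{,\ldots,}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{char}

\title{\bf Which Invariant Rings Can Be Computed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
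\maketitle

\begin{abstract}
\noindent We give an algorithm for computing the invariants of a
reductive group scheme acting on an arbitrary finitely generated
algebra over $\ZZ$, or over any ring that admits Gr\"obner basis
computations. We then determine the linear algebraic groups over an
algebraically closed field for which some algorithm computes every
invariant ring that is finitely generated. In characteristic~$0$ they
are the direct products of a reductive and a unipotent group. In
positive characteristic they are the groups in which all tori
centralize the unipotent radical. For every other group, finite
generation of the invariant ring is undecidable as well.

These negative results use algebras with nilpotent elements. For
varieties in characteristic~$0$ we prove that separating invariants
can be computed only if the group is reductive, and that they cannot
be computed for linear actions of unipotent groups.
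\end{abstract}

\section*{Introduction}

Every finiteness theorem of invariant theory raises the question of an
algorithm. Noether's theorem on finite groups was made constructive by
Kamke~\cite{Kamke} for algebras over a field, and by
Kemper~\cite[Section~2]{Kemper} for algebras over a Zacharias ring,
such as~$\ZZ$. In both cases the algebra may have nilpotent
elements. For infinite reductive groups, the algorithms of
Derksen~\cite{Derksen}, Kemper~\cite{Kemper03}, and Derksen and
Kemper~\cite{DK} need a ground field, and they need a reduced algebra
unless the group is linearly reductive. The nonreduced case was posed
as a problem in~\cite[Section~1.2]{DK}. Finite generation, on the other
hand, is known for reductive group schemes over all Noetherian rings,
by work of Seshadri~\cite{Seshadri} and of Franjou and van der
Kallen~\cite{FvdK}.

For nonreductive groups, Derksen and
Kemper~\cite[Introduction]{DK} asked for an algorithm that decides
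whether an invariant ring is finitely generated, and for one that
constructs generators if it is. The second problem has been solved for
groups with unipotent identity component acting on irreducible
varieties, and more generally whenever the invariant field is the field
of fractions of the invariant ring (see van den Essen~\cite{Essen}
and~\cite{DK,Kamke,Kemper}). A finite separating set of invariants
exists for every group~\cite[Theorem~2.3.15]{DKbook}, but the proof of
this is not constructive (see Dufresne and Kohls~\cite{DuKo}).

Our first result extends Kemper's result on finite groups to all power
reductive group schemes, with no further hypothesis on the ground ring
or the algebra. It covers, for instance, $\GL_n$ over $\ZZ$, and it
solves the problem on nonreduced algebras from~\cite{DK}. One would
then like to drop the hypothesis on the group altogether and compute
the invariant ring whenever it is finitely generated. This turns out
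to be impossible, and Theorem~\ref{tMain} says for exactly which linear
algebraic groups it can be done.

\medskip

Section~\ref{sBound} contains the main tool for the reductive case. It
is a variant of the nontamely extended Derksen ideals of~\cite{Kemper},
formed in an associated graded ring, and it certifies a degree
bound. The resulting algorithm is given in Section~\ref{sReductive}.
Section~\ref{sUnipotent} treats unipotent groups acting on algebras
that need not be domains. In Section~\ref{sMachines} we encode the
halting problem in invariant rings, and Section~\ref{sClass} combines
these results into the classification. Section~\ref{sSeparating} is
about varieties in characteristic~$0$. There we show that separation of
two points by invariants is undecidable for every nonreductive group,
and also for linear actions.

Some questions are not settled here. The algebras of
Section~\ref{sMachines} are not reduced, so we do not resolve the two
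problems of Derksen and Kemper on nonreductive groups in the setting of
varieties, where they were posed. For the nonreductive groups on the
positive side of the classification, we only show that finite
generation is semi-decidable. We make no claims about efficiency.

\medskip

All rings are commutative with~$1$. A {\bf Zacharias ring} is a
computable Noetherian ring over which the solutions of a linear
equation can be computed. Computability includes that the elements can
be listed. Over such a ring, Gr\"obner bases provide elimination,
syzygies and membership tests~\cite[Chapter~4]{AL}. Finitely generated
algebras and modules are given by presentations. Unadorned tensor
products are over the ground ring $K$. An action of $G$ on an algebra
or module $M$ is given by its coaction $\Delta\colon M \to K[G]\otimes
M$, so $\Delta(m)$ is the function $\sigma\mapsto\sigma m$, and $M^G =
\{m \mid \Delta(m) = 1\otimes m\}$. An {\bf $(R,G)$-module} is a
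finitely generated module $M$ over a $G$-algebra $R$ with a compatible
$G$-action. We write $R\oplus M$ for the $G$-algebra in which $M^2=0$.
Reductive groups over a field need not be connected.

\section{A degree bound from extended Derksen ideals}\label{sBound}

A flat affine group scheme $G$ over a ring $K$ is {\bf power reductive}
if for every surjective homomorphism $A\to A'$ of $G$-algebras, every
invariant of $A'$ has a power that is the image of an invariant of $A$
(see~\cite[Section~2]{FvdK}). Finite groups, finite locally free group
schemes, reductive group schemes, and reductive groups over a field are
power reductive (see~\cite[Example~11 and Theorem~12]{FvdK}
and~\cite{vdK}). We will use the following finiteness
theorem~\cite[Theorem~8]{FvdK}: If $K$ is Noetherian, $G$ is power
reductive, and $R$ is a finitely generated $G$-algebra, then $R^G$ is
finitely generated.

The results of this section concern the following situation.

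\begin{assumption}\label{Assumption}
$G$ is a flat affine group scheme of finite type over a Noetherian ring
$K$, and $R = K[a_1\upto a_n]$ is a $G$-algebra with
\begin{equation}\label{eqLinear}
  \Delta(a_i) = \sum_{j=1}^n c_{i,j}\otimes a_j, \qquad c_{i,j}\in K[G].
\end{equation}
Moreover, $B\subseteq R^G$ is a finitely generated subalgebra. Let
$F_d\subseteq R$ be the $B$-module generated by the monomials of degree
at most~$d$ in the $a_i$, and set
\[
  \widetilde R := \bigoplus_{d\ge0}F_dt^d = B[t,a_1t\upto a_nt],\qquad
  S := \widetilde R/t\widetilde R = \bigoplus_{d\ge 0} F_d/F_{d-1}
  = B[s_1\upto s_n],
\]
where $F_{-1}=0$ and $s_i$ is the class of $a_it$. Let $D$ be the kernel
of the homomorphism of $S$-algebras
\[
  S[y_1\upto y_n]\to K[G]\otimes S,\quad y_i\mapsto\Delta(s_i),
\]
and set $E_d := D + (y_1\upto y_n)^{d+1}$.
\end{assumption}

For a linear algebraic group over an algebraically closed field, $D$ is
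the Derksen ideal of $S$, and $E_d$ is an extended Derksen ideal in the
sense of Kemper~\cite{Kemper}. The idea of adding to $D$ the ideal of a
set that meets the orbit closures, though not the orbits, comes
from~\cite[Section~4]{Kemper}. We modify it in two ways: we pass from
$R$ to $S$, and we thicken the set.

\begin{theorem}[Degree bound]\label{tBound}
In the situation of Assumption~\ref{Assumption}, $S\cap E_d = 0$ implies
$R^G\subseteq F_d$.
\end{theorem}

This needs no reductivity. Reductivity guarantees that the criterion
is eventually met.

\begin{theorem}[Existence of a certificate]\label{tCertificate}
In the situation of Assumption~\ref{Assumption}, suppose that $G$ is
power reductive and that $R^G$ is a finitely generated $B$-module. Then
$S\cap E_d=0$ for all sufficiently large~$d$.
\end{theorem}

\begin{ex}
Let $K$ be a field, and let $\Gm$ act on $R =
K[x,\varepsilon]/(\varepsilon^2)$ with weights $(1,-k)$, where $k>0$.
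With $B=K$ we have $S = R$. The invariant $x^k\varepsilon$ shows that
$S\cap E_d\neq0$ for $d\le k$. For the reduced ring $K[x]$ we have $D=0$,
and $d=0$ works. So the thickening is needed, and it cannot be bounded
in terms of the underlying $G$-variety.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{tBound}]
Let $f\in R^G\cap F_e$ with $e>d$. Its class $\overline f\in
F_e/F_{e-1}$ equals $h(s_1\upto s_n)$ with $h\in B[y_1\upto y_n]$
homogeneous of degree~$e$. Since $\overline f$ and the coefficients
of~$h$ are invariant, $h(\Delta(s_1)\upto\Delta(s_n)) =
1\otimes\overline f$. So $\overline f-h\in D$, and $\overline f\in S\cap
E_d=0$. Therefore $f\in F_{e-1}$, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tCertificate}]
By hypothesis $R^G\subseteq F_{d_0}$ for some $d_0$. If
$ft^e\in\widetilde R^G$ with $e>0$, then $f^k\in F_{d_0}$ for all~$k$, so
$(ft^e)^k\in t\widetilde R$ as soon as $ek>d_0$. Thus
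\begin{equation}\label{eqNil}
  \text{homogeneous elements of positive degree in $\widetilde R^G$
  become nilpotent in $S$.}
\end{equation}

Assume that all the ideals $H_d := S\cap E_d$ are nonzero. The sets
$\Ass(H_d)$ form a descending chain of nonempty finite sets, so they
have a common element $P$. Let $\kappa$ be the residue field of $S_P$.
The socles of the $(H_d)_P$ form a descending chain of nonzero
finite-dimensional $\kappa$-spaces. Hence there is a nonzero $s\in S_P$
with $Ps=0$ that lies in every $(H_d)_P$.

Consider the Noetherian ring $C :=
S_P[\Delta(s_1)\upto\Delta(s_n)]\subseteq K[G]\otimes S_P$ and its ideal
$\mathfrak n$ generated by the $\Delta(s_i)$. Then
$s\in\bigcap_d\mathfrak n^d$. By Krull's intersection theorem,
$(1+c)s=0$ for some $c\in\mathfrak n$. Multiplication by~$s$ embeds
$\kappa$ into $S_P$, so by flatness it embeds $K[G]\otimes\kappa$ into
$K[G]\otimes S_P$. It follows that $1+c$ maps to zero in
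$K[G]\otimes\kappa$.

The coaction, followed by $S\to\kappa$, induces a homomorphism of
$\kappa$-algebras
\[
  \omega\colon S\otimes_B\kappa\to K[G]\otimes\kappa .
\]
It is equivariant if $G$ acts trivially on $\kappa$ and by right
translation on $K[G]$. Its image $O$ is a nonzero $G$-algebra. Let
$\eta\colon S\otimes_B\kappa\to\kappa$ be the projection to degree~$0$.
We have just shown that $1\in\omega(\ker\eta)$. So $\ker\omega$ and
$\ker\eta$ are comaximal, and $(\omega,\eta)$ maps $S\otimes_B\kappa$
onto $O\times\kappa$. Write $\kappa$ as a quotient of a polynomial ring
$B[\mathbf X]$ in possibly infinitely many variables, on which $G$ acts
trivially. We obtain surjective homomorphisms of $G$-algebras
\[
  \widetilde R[\mathbf X]\to S\otimes_B\kappa\to O\times\kappa.
\]
By power reductivity, the invariant idempotent $(1,0)$ is the image of
an element of $\widetilde R[\mathbf X]^G=\widetilde R^G[\mathbf X]$.
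By~\eqref{eqNil}, every such image is the sum of a nilpotent element and
a pair $(\lambda,\lambda)$ with $\lambda\in\kappa$. The second component
gives $\lambda=0$, and then $1\in O$ is nilpotent. This is a
contradiction.
\end{proof}

\section{Reductive group schemes}\label{sReductive}

Theorems~\ref{tBound} and~\ref{tCertificate} lead to the following
algorithm. For a finite group, its specification is that of the general
algorithm in~\cite[Section~2]{Kemper}.

\begin{alg}[Invariant ring of a power reductive group scheme]
\label{aReductive}\mbox{}
\begin{description}
\item[Input:] A power reductive group scheme $G$ of finite type over a
Zacharias ring $K$, and a finitely generated $G$-algebra $R$. The algebra
need be neither reduced nor flat over $K$.
\item[Output:] Finitely many generators of the $K$-algebra $R^G$.
\end{description}
\begin{enumerate}
\item Find generators $a_1\upto a_n$ of $R$
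satisfying~\eqref{eqLinear}. For $d=0,1,2,\ldots$ perform steps~2 and~3.
\item Compute the invariants in the $K$-module spanned by the monomials
of degree at most~$d$ in the $a_i$. Let $B$ be the algebra generated by
them.
\item With this $B$, compute $S$, $E_d$, and $S\cap E_d$. If $S\cap
E_d=0$, go to step~4.
\item Compute generators of the $B$-module $F_d\cap R^G$. Return them
together with the generators of $B$.
\end{enumerate}
\end{alg}

Steps~2 and~4 use linear algebra over a subalgebra. The following lemma
is a module version of the lemma in~\cite[Section~2]{Kemper}.

\begin{lemma}\label{lLinear}
Let $B\to R$ be a homomorphism of finitely generated algebras over a
Zacharias ring $K$, and let $m_1\upto m_r$ be elements of a finitely
generated $R$-module $M$. Then one can compute generators of the
$B$-module $\{b\in B^r\mid\sum_j b_jm_j=0\}$.
\end{lemma}

\begin{proof}
Let $K[\underline t]\to B$ be a presentation, and extend it to
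$K[\underline t,z_1\upto z_r]\to\Sym_R(M)$ by $z_j\mapsto m_j$. The
kernel is computed by elimination, and it is homogeneous in the $z_j$.
Given homogeneous generators, its part of degree~$1$ is generated over
$K[\underline t]$ by those of degree~$1$ and by the products of the $z_j$
with those of degree~$0$. The image of this part in $B^r$ is the desired
module.
\end{proof}

\begin{proof}[Proof of correctness of Algorithm~\ref{aReductive}]
Since $G$ is flat, every finite subset of $R$ lies in a $G$-stable
finitely generated $K$-submodule~\cite[I.2.13]{Jantzen}. So elements
$a_i$ and $c_{i,j}$ as in~\eqref{eqLinear}, with the given generators
among the $a_i$, exist and can be found by searching. For steps~2
and~4, apply Lemma~\ref{lLinear}, over $K$ and over $B$ respectively, to
the elements $\Delta(m)-1\otimes m\in K[G]\otimes R$, where $m$ runs
through the monomials. In step~3, a presentation of $\widetilde
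R\subseteq R[t]$, the ideal $D$, and $S\cap E_d$ are obtained by
elimination. If step~4 is reached, the output is correct by
Theorem~\ref{tBound}.

Since $R^G$ is finitely generated, we have $B=R^G$ for all large~$d$.
From then on $S$ and $D$ no longer change, so step~4 is reached by
Theorem~\ref{tCertificate}.
\end{proof}

\section{Unipotent groups}\label{sUnipotent}

From now on $K$ is a computable algebraically closed field and $G$ is a
linear algebraic group over $K$. In this section we assume that
\begin{equation}\label{eqUnipotent}
  \text{$G^0$ is unipotent, and $G=G^0$ if $\ch(K)=0$.}
\end{equation}
We will see in Example~\ref{exDihedral} that the second condition cannot
be dropped. We build on the following result of
Kemper~\cite[Sections~1, 3, and~5]{Kemper}: If a group with unipotent
identity component acts on a finitely generated domain, then there is a
procedure that terminates if and only if the invariant ring is finitely
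generated, and in that case returns generators.

Call a finitely generated $G$-algebra $S\ne0$ {\bf $G$-prime} if it is
reduced and $G$ permutes its minimal primes $P_1\upto P_k$ transitively.
Its total ring of fractions $L$ is a product of fields. An $S$-module $N$
is {\bf torsion-free} if it embeds into $N_L := L\otimes_SN$. We write
$S^+ := \prod_iS/P_i$. With $G_1$ the stabilizer of $P_1$ we have
$(S^+)^G\cong(S/P_1)^{G_1}$, so Kemper's procedure applies to $(S^+)^G$.

A nonzero invariant of $S$ lies in no $P_i$, so it is a unit in $L$.
Moreover,
\begin{equation}\label{eqIdeal}
  \text{every nonzero $G$-stable ideal $J\subseteq S$ contains a nonzero
  invariant.}
\end{equation}
Indeed, $J\cap P_2\cap\dots\cap P_k$ is nonzero, so it contains a nonzero
$G^0$-invariant. Form the product of its conjugates under $G_1/G^0$, and
then the sum of the conjugates of this product under $G/G_1$. The result
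lies in $J^G$ but not in $P_1$.

\begin{lemma}\label{lGeneric}
Let $S$ be $G$-prime, $N$ a torsion-free $(S,G)$-module, and $W := L\cdot
N^G\subseteq N_L$. Then every $G$-stable $L$-submodule of $W$ is spanned
by elements of $N^G$. One can compute an $L$-basis $v_1\upto v_r\in N^G$
of $W$ and a nonzero $c\in S^G$ such that
\[
  c\,N^G = cN\cap\sum_jS^Gv_j.
\]
\end{lemma}

\begin{proof}
$L$ is a simple module over the skew group ring $L*G$. So an $L*G$-module
that is spanned over $L$ by invariants is a sum of copies of this simple
module. Therefore every spanning set of invariants contains a basis, and
every submodule is again spanned by invariants. By~\eqref{eqIdeal}, an
invariant of $N_L$ has a denominator in $S^G$. This proves the first
statement.

Regard $K[G]\otimes N_L$ as an $L$-module of functions $\varphi\colon
G\to N_L$, and let $G$ act by $(\tau\varphi)(\sigma) =
\tau\cdot\varphi(\tau^{-1}\sigma)$. Then $\Delta(N)$ consists of
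invariants, and $n\mapsto1\otimes n$ is an embedding of $L*G$-modules.
Hence
\[
  W' := \{n\in N_L\mid 1\otimes n\in L\cdot\Delta(N)\}
\]
is spanned by invariants. It contains $N^G$, so $W'=W$. The condition
on~$n$ says that $1\otimes n$ lies in the finitely generated
$L$-subalgebra of $K[G]\otimes(L\oplus N_L)$ generated by $\Delta(S\oplus
N)$. Over each factor of $L$, the usual subalgebra membership test turns
this into the vanishing of some coefficients of a normal form. Normal
forms depend linearly on~$n$, so $W$ can be computed.

Now list invariants of $N$ until they span $W$, and select a basis
$v_1\upto v_r$. The annihilator of the torsion module $(N\cap
W)/\sum_jSv_j$ contains a nonzero invariant $c$ by~\eqref{eqIdeal}, and
we find one by searching. For $n\in N^G$ we have $cn=\sum_js_jv_j$ with
$s_j\in S$. The $s_j$ are unique, hence invariant. Conversely, if $cn$ is
invariant then so is~$n$.
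\end{proof}

The next lemma breaks an algebra into modules of this kind.

\begin{lemma}\label{lFiltration}
Let $R$ be a finitely generated $G$-algebra. One can compute a finitely
generated $G$-stable subalgebra $R_0$ over which $R$ is finite, and
$G$-stable ideals $0=M_0\subset\dots\subset M_l=R$, with the following
properties.
\begin{enumerate}
\item[(a)] $N_i := M_i/M_{i-1}$ is a torsion-free module over a $G$-prime
quotient $S_i$ of $R_0$.
\item[(b)] If $R^G$ is finitely generated, then so is $R_0^G$, and
$(S_i^+)^G$ is finite over $R_0^G$ for every~$i$ with $N_i^G\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $M_{i-1}\ne R$, use primary decomposition to find a maximal element
$Q_i$ of $\Ass(R/M_{i-1})$. Let $\p_i$ be the intersection of its
$G$-conjugates. Let $N_i\subseteq R/M_{i-1}$ consist of the elements
annihilated by $\p_i$ if $\ch(K)=0$, and by some power of $\p_i$ if
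$\ch(K)=p>0$. This defines $M_i\supsetneqq M_{i-1}$, and $\Ass(N_i)$ is
the orbit of $Q_i$. Multiplication by generators of $\p_i$, or of a high
power of $\p_i$, embeds $R/M_i$ into a sum of copies of $R/M_{i-1}$. So
$\Ass(R/M_i)\subseteq\Ass(R/M_{i-1})$. In characteristic~$p$, the orbit
of $Q_i$ does not meet $\Ass(R/M_i)$.

Set $q:=1$ in characteristic~$0$. Otherwise let $q$ be a power of~$p$
with $\p_i^qN_i=0$ for all~$i$. Then~(a) holds with $R_0 := \{a^q\mid
a\in R\}$ and $S_i := R_0/(R_0\cap\p_i)$.

Suppose that $R^G$ is finitely generated. Since $R_0^G$ contains the
$q$th powers of all invariants, it is finitely generated and $R^G$ is
finite over it. Let $N_i^G\neq0$. We claim that $R$ contains a
torsion-free $(S_i,G)$-module $N'$ with a nonzero invariant.

In characteristic~$0$ the group is connected, so $\p_i=Q_i\in\Ass(R)$.
Hence the $S_i$-module $N:=\{a\in R\mid Q_ia=0\}$ is not a torsion
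module. By~\eqref{eqIdeal}, some nonzero $c\in S_i^G$ annihilates its
torsion submodule. Then $N':=cN$ is nonzero and torsion-free, and it has
a nonzero invariant because $G$ is unipotent.

In characteristic~$p$, let $J\subseteq R_0$ be the annihilator of
$M_{i-1}$. For $j<i$ we have $\p_j\not\subseteq Q_i$, since $Q_j$ was
chosen maximal and $Q_i$ is not conjugate to it. Since $J$ contains the
product of these ideals $R_0\cap\p_j$, its image in $S_i$ is nonzero. By
the Artin--Rees lemma, $J^eM_i\cap M_{i-1}=0$ for large~$e$, so
$J^eM_i\cong J^eN_i$. By~\eqref{eqIdeal}, the latter contains $cN_i\cong
N_i$ for some nonzero $c\in S_i^G$. This proves the claim.

Let $b\in N'$ be a nonzero invariant. Its annihilator in $S_i$ is zero
by~\eqref{eqIdeal}. Again by~\eqref{eqIdeal}, there is a nonzero $c'\in
S_i^G$ with $c'S_i^+\subseteq S_i$. Then $a\mapsto(c'a)b$ is an
$R_0^G$-linear embedding of $(S_i^+)^G$ into $R^G$, and~(b) follows.
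\end{proof}

\begin{salg}[Invariant ring of a group with unipotent identity component]
\label{aUnipotent}\mbox{}
\begin{description}
\item[Input:] A group $G$ satisfying~\eqref{eqUnipotent} and a finitely
generated $G$-algebra $R$.
\item[Output:] Finitely many generators of $R^G$ if such generators
exist. Otherwise the procedure does not terminate.
\end{description}
\begin{enumerate}
\item Compute the data of Lemma~\ref{lFiltration}. Use
Lemma~\ref{lGeneric} to find $\mathcal I := \{i\mid N_i^G\ne0\}$.
\item For $i\in\mathcal I$, compute generators of $(S_i^+)^G$ by Kemper's
procedure.
\item Search for a finitely generated subalgebra $B\subseteq R_0^G$
together with integral equations over $B$ for all these generators. This
yields $B$-module generators of $(S_i^+)^G$, and by Lemma~\ref{lLinear}
also of $S_i^G=S_i\cap(S_i^+)^G$, for $i\in\mathcal I$.
\item For $i=l\upto1$, compute $B$-module generators of $(R/M_{i-1})^G$
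from those of $(R/M_i)^G$, as explained below. Return the generators of
$B$ and those of $(R/M_0)^G$.
\end{enumerate}
\end{salg}

\begin{proof}[Proof of correctness of Semi-algorithm~\ref{aUnipotent}]
If $R^G$ is finitely generated, steps~2 and~3 terminate by
Lemma~\ref{lFiltration}(b). It remains to describe step~4, which always
terminates. Write $M=R/M_{i-1}$, $N=N_i$, and $S=S_i$, and let $m_1\upto
m_k\in M$ lift the generators of $(M/N)^G$. Make $E := N\oplus
Se_1\oplus\dots\oplus Se_k$ into a torsion-free $(S,G)$-module by
\[
  \sigma e_j := e_j+(\sigma m_j-m_j).
\]
Every invariant of $M$ has the form $n+\sum_jb_jm_j$ with $n\in N$ and
$b_j\in B$. Such an element is invariant if and only if $n+\sum_jb_je_j$
is. So it suffices to compute generators of the $B$-module
\[
  Z := \Bigl\{(n,b)\in N\oplus B^k\Bigm| n+\sum_jb_je_j\in E^G\Bigr\}.
\]
Let $\pi\colon E\to S^k$ be the projection, and apply
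Lemma~\ref{lGeneric} to $E$.

If $i\in\mathcal I$, we know $B$-module generators of $S^G$. Then
Lemma~\ref{lLinear}, applied in $E/cE$, gives generators of $cE^G$ and
hence of $E^G$. Applying it again gives $Z$ as the kernel of $E^G\oplus
B^k\to S^k$, $(v,b)\mapsto\pi(v)-b$.

If $i\notin\mathcal I$, then $W=L\cdot E^G$ satisfies $W\cap N_L=0$,
since this intersection is spanned by elements of $N^G=0$. So $\pi$ is
injective on $E':=E\cap W$, and an element of $E'$ is invariant if and
only if its image is. Therefore $Z$ is isomorphic to the kernel of
$B^k\to S^k/\pi(E')$. Lemma~\ref{lLinear} computes this kernel, and the
components~$n$ are obtained by lifting to $E'$.
\end{proof}

\section{Register machines}\label{sMachines}

For $I\subseteq\{1\upto n\}$ write $K[z_I] := K[z_k\mid k\in I]$. A {\bf
constrained system} consists of polynomials $p_{i,j}\in K[z_1\upto z_n]$
and subsets $I_j\subseteq\{1\upto n\}$, where $1\le i\le r$ and $0\le
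j\le m$. Its solutions form the $K$-vector space
\[
  \Sol := \Bigl\{(u_0\upto u_m)\Bigm| u_j\in K[z_{I_j}],\
  \sum_jp_{i,j}u_j=0\ \text{for all } i\Bigr\}.
\]

By a {\bf machine} we mean a machine with two registers, each holding a
nonnegative integer, and with states $1\upto s$. Each state~$q$ carries
one instruction of one of the following types, where $k\in\{1,2\}$, $q'$,
and $q''$ depend on~$q$:
\begin{itemize}
\item (increment) add~$1$ to register~$k$ and go to~$q'$;
\item (test) if register~$k$ is zero go to~$q'$, otherwise subtract~$1$
from it and go to~$q''$;
\item halt.
\end{itemize}
The machine starts in state~$1$ with both registers zero. By
Minsky~\cite[Chapter~14]{Minsky}, no algorithm decides whether a given
machine halts. We use the familiar device of describing a run by its
generating function.

\begin{lemma}\label{lMachine}
From a machine one can compute a constrained system with $n=3$ and
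$I_0=\emptyset$ that has the following property. If the machine halts,
$\Sol$ is spanned by one solution with $u_0=1$. Otherwise $\Sol=0$.
\end{lemma}

\begin{proof}
Take an unknown $u_0\in K$ and an unconstrained unknown $u_q$ for every
state. If $q$ tests register~$k$, take an unknown $v_q$ that must not
involve $z_k$ and an unconstrained unknown $w_q$. Impose the equation
$u_q=v_q+z_kw_q$, which has exactly one solution $(v_q,w_q)$ for each
$u_q$. With $e_1\upto e_s$ the standard basis vectors, impose further
\[
  \sum_qu_qe_q = u_0e_1+z_3\Bigl(\sum_{q\ \text{increment}}z_ku_qe_{q'}
  +\sum_{q\ \text{test}}(v_qe_{q'}+w_qe_{q''})\Bigr).
\]
This has the form $u=u_0e_1+z_3\Theta(u)$ with $\Theta$ linear over
$K[z_3]$. Encode the configuration with state~$q$ and register contents
$a,b$ by $z_1^az_2^be_q$. Then $\Theta$ maps a halting configuration
to~$0$ and every other configuration to its successor. The equation says
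that the coefficient of $z_3^e$ in~$u$ is $u_0\Theta^e(e_1)$ for all
$e\ge0$. For $u_0\neq0$ this defines a polynomial if and only if the
machine halts.
\end{proof}

\begin{theorem}[Realizing solution spaces]\label{tRealize}
Let $U$ be the unipotent radical of $G$, and let $T\subseteq G$ be a
closed diagonalizable subgroup that does not centralize $U$. If
$\ch(K)>0$, assume that $T$ is a torus. Then from a constrained system
one can compute a finitely generated $G$-algebra $R$ with $R^G\cong
K\oplus\Sol$.
\end{theorem}

\begin{proof}
We first treat the subgroup $H := U\rtimes T$. Its simple modules are the
characters of $T$. Suppose that all extensions between distinct
characters split. Then a faithful finite-dimensional $H$-module is a
direct sum of submodules, each having only one character as a composition
factor. On each of them $T$ acts by scalars, so $T$ centralizes $U$,
contrary to the hypothesis. Twisting a nonsplit extension by a character,
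we thus get an $H$-module with a basis $x,z$ such that
\[
  \tau x=\chi(\tau)x,\quad \tau z=z,\qquad \sigma x=x,\quad
  \sigma z=z+\ell(\sigma)x\qquad(\tau\in T,\ \sigma\in U),
\]
where $\chi\neq1$ and $\ell\ne0$.

Take $n$ copies $x_k,z_k$ of this module. Let $S:=K[x_1\upto x_n,z_1\upto
z_n]$ in positive characteristic. In characteristic~$0$, let $S$ be the
quotient of this ring by $(x_1\upto x_n)^2$. Set $S_I := S/(x_k\mid k\in
I)$. Then $S_I^T=K[z_1\upto z_n]$; in positive characteristic this uses
that $\chi$ has infinite order. A polynomial $f(z)$ is $U$-invariant in
$S_I$ if and only if it does not involve the $z_k$ with $k\notin I$. In
positive characteristic this holds since these $z_k$ are translated by
independent variables. In characteristic~$0$, invariance means
$\sum_{k\notin I}x_k\,\partial f/\partial z_k=0$. Hence
\[
  S_I^H=K[z_I],\quad\text{and in particular}\quad S^H=K.
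\]
Let $M$ be the kernel of the homomorphism of $(S,H)$-modules
\[
  \bigoplus_{j=0}^mS_{I_j}\to\bigl(S/(x_1\upto x_n)\bigr)^r,\quad
  (u_j)_j\mapsto\Bigl(\sum_jp_{i,j}u_j\Bigr)_i .
\]
Then $M^H=\Sol$. So $R':=S\oplus M$, which can be computed, satisfies
$(R')^H=K\oplus\Sol$.

We pass to $G$ by the usual induction. Let $H$ act on $K[G]$ by right
translation, and let $G$ act on $R := (K[G]\otimes R')^H$ by left
translation in the first factor. Then $R^G\cong(R')^H$. A torsor under a
connected unipotent group over an affine variety is trivial, so $G\cong
G/U\times U$ as a right $U$-variety. Hence $(K[G]\otimes R')^U\cong
K[G/U]\otimes R'$ is finitely generated, and
Semi-algorithm~\ref{aUnipotent} computes it. Then
Algorithm~\ref{aReductive} computes its ring of $T$-invariants, which is
$R$. The coactions on these subalgebras are expressed in terms of their
generators by membership tests.
\end{proof}

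\section{The classification}\label{sClass}

We can now answer the question in the title. In the following theorem
the group is fixed, and the input is a finitely generated $G$-algebra
$R$.

\begin{theorem}[Computability of invariant rings]\label{tMain}
Let $G$ be a linear algebraic group with unipotent radical $U$ over a
computable algebraically closed field $K$. Consider the following
condition.
\begin{itemize}
\item[$(*)$] If $\ch(K)=0$, then $G$ is the direct product of $U$ and a
reductive group. If $\ch(K)>0$, then every torus in $G$ centralizes $U$.
\end{itemize}
\begin{enumerate}
\item[(a)] If $(*)$ holds, there is a procedure that terminates if and
only if $R^G$ is finitely generated, and then returns generators of
$R^G$.
\item[(b)] If $(*)$ fails, no algorithm computes generators of $R^G$,
even if it only has to work on inputs with $\dim_K(R^G)\le2$. Moreover,
no algorithm decides whether $R^G$ is finitely generated.
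\end{enumerate}
\end{theorem}

\begin{proof}
(a) It suffices to find a reductive normal subgroup $N$ such that $G/N$
satisfies~\eqref{eqUnipotent}. Then we compute $R^N$ by
Algorithm~\ref{aReductive} and $(R^N)^{G/N}$ by
Semi-algorithm~\ref{aUnipotent}. In characteristic~$0$, take the
reductive factor.

In positive characteristic, let $N$ be generated by all tori of $G$. It
is closed, connected, and normal. The quotient $G/N$ contains no
nontrivial torus, so its identity component is unipotent. The unipotent
radical $Z$ of $N$ lies in $U$, so it is central in $N$ by~$(*)$. Assume
$Z\neq1$. Choose a maximal torus $T\subseteq N$ and a cocharacter
$\lambda$ of $T$ that is regular for $N/Z$. The elements $\sigma\in N$
for which $\lim_{t\to0}\lambda(t)\sigma\lambda(t)^{-1}$ exists form a
Borel subgroup $P$, and the limit retracts $P$ onto the centralizer
$T\times Z$ of $\lambda$ (see~\cite[Section~13.4]{Springer}). Composing
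with a surjection $Z\to\Ga$ gives a nonzero homomorphism $\rho\colon
P\to\Ga$.

The flag variety $N/P$ satisfies $H^1(N/P,\mathcal O)=0$ by Kempf's
vanishing theorem~\cite[II.4.5]{Jantzen}. So the $\Ga$-torsor on $N/P$
defined by $\rho$ is trivial. This means that there is an $f\in K[N]$
with $f(1)=0$ and $f(\sigma\pi)=f(\sigma)+\rho(\pi)$ for $\sigma\in N$
and $\pi\in P$. For $\tau\in N$, the function $\sigma\mapsto
f(\tau\sigma)-f(\sigma)$ descends to $N/P$, so it is constant. Hence $f$
is a homomorphism $N\to\Ga$ extending $\rho$. It vanishes on all tori, so
$f=0$, a contradiction. Thus $N$ is reductive.

(b) We claim that there is a subgroup $T$ as in Theorem~\ref{tRealize}.
This is clear in positive characteristic. In characteristic~$0$ we have a
Levi decomposition $G=U\rtimes N$ with $N$ reductive~\cite{Mostow}. The
unipotent elements of $N$ lie in $N^0$, which is generated by tori. So
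$N$ is generated by semisimple elements. Since $(*)$ fails, one of them
does not centralize $U$, and we let $T$ be the closed subgroup that it
generates.

By Lemma~\ref{lMachine} and Theorem~\ref{tRealize}, we can compute from a
machine an algebra $R$ such that $\dim_K(R^G)=2$ if the machine halts,
and $R^G=K$ otherwise. Generators of $R^G$ would tell us which case
holds. For the last assertion, allow all unknowns of the system to depend
on a further variable $z_4$. This replaces $\Sol$ by $\Sol\otimes
K[z_4]$. The resulting invariant ring $K\oplus(\Sol\otimes K[z_4])$ is
finitely generated if and only if the machine does not halt.
\end{proof}

\begin{ex}\label{exDihedral}
Part~(a) applies to $\Ga\times\Gm$, and part~(b) to a Borel subgroup of
$\SL_2$, in every characteristic. The group $\Ga\rtimes C_2$ of maps
$x\mapsto\pm x+b$ falls under~(a) in odd characteristic, but under~(b) in
characteristic~$0$. On domains, this group is covered by Kemper's
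procedure. So~(b) would be false if the input were restricted to domains.
\end{ex}

\section{Separating invariants and linear actions}\label{sSeparating}

In this section $\ch(K)=0$, and all actions are on affine varieties. Two
points are {\bf separated} if some invariant takes different values at
them. A {\bf separating set} is a set of invariants that separates all
such pairs. Knowing a finite separating set, one can decide whether two
points are separated.

\begin{theorem}[Separation is undecidable]\label{tSeparating}\mbox{}
\begin{enumerate}
\item[(a)] Let $G$ be any nonreductive group. No algorithm decides, given
a smooth affine $G$-variety and two of its points, whether they are
separated. For $G=\Ga$ this holds already for actions on affine spaces.
\item[(b)] No algorithm decides, given a unipotent group
$G\subseteq\GL(V)$ and two vectors of $V$, whether they are separated.
\item[(c)] There is a linear action of a group $G=\Ga^r$ on a vector
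space $V$ such that membership in finitely generated ideals of $K[V]^G$
is undecidable.
\end{enumerate}
\end{theorem}

By~(a), an algorithm computing finite separating sets for all affine
$G$-varieties exists if and only if $G$ is reductive. This is an
algorithmic counterpart of Popov's theorem~\cite{Popov} that every
nonreductive group has an invariant ring that is not finitely generated.
By~(b), no computable function of $\dim(V)$ bounds the degrees needed in
a separating set.

For the proof we replace the nilpotent elements of
Section~\ref{sMachines} by Roberts' counterexample to Hilbert's
fourteenth problem. We use the following result of
Roberts~\cite{Roberts} (see also~\cite{Kuroda}): For every $e\ge0$ and
$l\in\{1,2,3\}$, the kernel of the derivation
\[
  x_1^3\frac{\partial}{\partial y_1}+x_2^3\frac{\partial}{\partial y_2}
  +x_3^3\frac{\partial}{\partial y_3}
  +(x_1x_2x_3)^2\frac{\partial}{\partial z}
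\]
contains a polynomial $F_{l,e}=x_lz^e+(\text{terms of lower degree in
}z)$. Let $C$ be the polynomial ring in the $22$ variables
$t,x_{k,l},y_{k,l},z_k$ ($1\le k,l\le3$). Let $A\subseteq C$ be the
common kernel of the commuting locally nilpotent derivations
\[
  \delta_k := \sum_{l=1}^3x_{k,l}^3\frac{\partial}{\partial y_{k,l}}
  +t\,(x_{k,1}x_{k,2}x_{k,3})^2\frac{\partial}{\partial z_k}
  \qquad(k=1,2,3).
\]

\begin{prop}\label{pMatrix}
From a machine one can compute a matrix $Q=(q_{i,j})$ over $A$, with
columns numbered $0\upto m$, that has the following property. If the
machine halts, then $Qf=0$ has a solution $f\in A^{m+1}$ with $f_0=1$.
Otherwise $f_0$ vanishes at the origin for every solution $f\in A^{m+1}$.
\end{prop}

\begin{proof}
For $I\subseteq\{1,2,3\}$ set $\alpha_I:=\prod_{k\in I}x_{k,1}$ and
$\beta_I:=\prod_{k\in I}x_{k,2}$, and let $\alpha:=\alpha_{\{1,2,3\}}$.
All congruences below are modulo $tC$. Substitute $x_{k,l}$, $y_{k,l}$,
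and $z_k/t$ for the variables of $F_{l,e}$, and multiply by $t^e$. This
gives an element of $A$ congruent to $x_{k,l}z_k^e$. Taking products and
linear combinations, we see that for $u\in K[z_I]$ both $\alpha_Iu$ and
$\beta_Iu$ are congruent to elements of $A$. Such elements can be found
by searching.

Take the constrained system of Lemma~\ref{lMachine}, and choose
$\widetilde p_{i,j}\in A$ with $\widetilde p_{i,j}\equiv\alpha p_{i,j}$.
Let $Q$ be the matrix of the linear equations
\begin{equation}\label{eqSystem}
  \beta_{I_j}f_j-\alpha_{I_j}g_j=t\,r_j,\qquad
  \sum_j\widetilde p_{i,j}\,\frac{\alpha}{\alpha_{I_j}}\,f_j=t\,r_i'
\end{equation}
in the unknowns $f_j,g_j,r_j,r_i'$, with column~$0$ belonging to $f_0$.

If the machine halts, let $(u_j)\in\Sol$ with $u_0=1$. Choose $f_j,g_j\in
A$ with $f_j\equiv\alpha_{I_j}u_j$ and $g_j\equiv\beta_{I_j}u_j$, taking
$f_0=g_0=1$. The left sides of~\eqref{eqSystem} then lie in $A\cap
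tC=tA$, so we get a solution.

Conversely, consider a solution of~\eqref{eqSystem} over $A$. Since
$\alpha_{I_j}$ and $\beta_{I_j}$ are coprime, the first equations give
$f_j\equiv\alpha_{I_j}h_j$ with $h_j$ not involving~$t$. The second
equations then give $\sum_jp_{i,j}h_j=0$. From $\delta_kf_j=0$ we obtain
\[
  t\,(x_{k,1}x_{k,2}x_{k,3})^2\frac{\partial f_j}{\partial z_k}\in
  (x_{k,1}^3,x_{k,2}^3,x_{k,3}^3),\quad\text{so}\quad
  \frac{\partial f_j}{\partial z_k}\in(x_{k,1},x_{k,2},x_{k,3}).
\]
For $k\notin I_j$ the last ideal, which is prime, does not contain
$\alpha_{I_j}$. Setting $t=0$, we see that it contains $\partial
h_j/\partial z_k$. Let $u_j$ arise from $h_j$ by setting all $x$- and
$y$-variables to zero. Then $u_j\in K[z_{I_j}]$, so $(u_j)\in\Sol$, and
$u_0=f_0(0)$. If this is nonzero, the machine halts.
\end{proof}

To obtain linear actions we need one more lemma. A linear version of
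Roberts' example was first given by A'Campo-Neuen~\cite{ACN}. The lemma
is a general device for the same purpose.

\begin{lemma}\label{lLinearize}
Let $H$ act linearly on $V$, with $\dim(V)\ge2$, and trivially on $K^s$.
Let $\Lambda\subseteq\bigoplus_{j=1}^sK[V]^H_{d_j}$ be a subspace, with
all $d_j\ge1$, and let $\lambda\in\Lambda$ act on $V\times K^s$ by
$(v,\xi)\mapsto(v,\xi+\lambda(v))$. Then one can compute a vector group
$N$, a linear action of $N\rtimes H$ on a space $\widetilde V$, and a
morphism $\pi\colon\widetilde V\to V\times K^s$ that induces an
isomorphism
\[
  K[V\times K^s]^{\Lambda\times H}\cong K[\widetilde V]^{N\rtimes H}.
\]
Moreover, $\pi(0)=0$, and the image of $\pi$ contains
$(V\setminus\{0\})\times K^s$.
\end{lemma}

\begin{proof}
Regard $W:=\bigoplus_jK[V]_{d_j-1}$ as an $H$-module of maps $V\to K^s$.
Set $\widetilde V:=V\oplus W$ and $\pi(v,w):=(v,w(v))$, which is
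$H$-equivariant. For $\Phi\in\Hom(V,W)$ let $\mu(\Phi)$ be the map
$v\mapsto\Phi(v)(v)$. Then $\mu$ maps $\Hom(V,W)$ onto
$\bigoplus_jK[V]_{d_j}$. Let $N:=\mu^{-1}(\Lambda)$ act on $\widetilde V$
by $(v,w)\mapsto(v,w+\Phi(v))$. This action is linear and is normalized
by $H$, and $\pi$ intertwines the action of $\Phi$ with that of
$\mu(\Phi)$. It remains to show that every $\ker(\mu)$-invariant
polynomial comes from $V\times K^s$.

Let $v\ne0$, and choose a linear form $\ell'$ with $\ell'(v)=1$. An
element of $W$ that vanishes at~$v$ is a sum of products $\ell g$, with
$\ell$ a linear form vanishing at~$v$. The map $\Phi\colon
v'\mapsto(\ell'(v')\ell-\ell(v')\ell')g$ lies in $\ker(\mu)$ and sends
$v$ to $\ell g$. So the fibers of $\pi$ over $(V\setminus\{0\})\times
K^s$ are orbits of $\ker(\mu)$. Over $V\setminus\{0\}$ the map $\pi$ is a
surjection of vector bundles, so it has local sections. Hence an
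invariant descends to a regular function on $(V\setminus\{0\})\times
K^s$, and this extends to $V\times K^s$ because $\dim(V)\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tSeparating}]
Given a machine, let $Q$ be as in Proposition~\ref{pMatrix}.

(a) Let $Y$ be the affine space with coordinate ring
$C[\xi_0\upto\xi_m]$. The $\delta_k$ and the derivations
$\sum_jq_{i,j}\,\partial/\partial\xi_j$ are locally nilpotent and
commute. Call them $\theta_1\upto\theta_r$. They define an action of
$\Ga^r$ on $Y$. Let $o\in Y$ be the origin, and let $o'$ be the point
with $\xi_0=1$ and all other coordinates zero. We claim that $o$ and $o'$
are separated if and only if the machine halts.

If it halts, they are separated by $\sum_jf_j\xi_j$, with $f$ as in the
proposition. Conversely, suppose that they are separated. The invariant
ring is graded by the degree in the $\xi_j$, so there is an invariant $F$
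that is homogeneous of degree $e\ge1$ in the $\xi_j$ and has $F(o')\ne0$.
Obtain $f_j$ from $\partial F/\partial\xi_j$ by substituting
$\xi=(1,0\upto0)$. Then $f_j\in A$, $Qf=0$, and $f_0(0)=eF(o')\ne0$. So
the machine halts.

Now let $\Ga$ act on $X:=K^r\times Y$ by the locally nilpotent derivation
$\theta:=\sum_is_i\theta_i$, where the $s_i$ are the coordinates on
$K^r$. Every $\Ga^r$-invariant on $Y$ lies in $\ker(\theta)$. If $\theta
F=0$, then the terms of degree~$1$ in the $s_i$ show that $F|_{s=0}$ is
$\Ga^r$-invariant. So $(0,o)$ and $(0,o')$ are separated if and only if
the machine halts.

Finally, let $G=U\rtimes N$ be a Levi decomposition of a nonreductive
group. Let $U$ act on $X$ through a surjection $U\to\Ga$. The $G$-variety
$G\times^UX\cong N\times X$ is smooth and affine, and restriction to
$\{1\}\times X$ identifies its invariant ring with $K[X]^{\Ga}$. This
proves~(a).

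(b) Apply Lemma~\ref{lLinearize} to the trivial group, the space with
coordinates $t$ and $x_{k,l}$, and the span of the coefficient vectors of
$\delta_1,\delta_2,\delta_3$. This identifies $A$ with $K[V_1]^{H_1}$ for
a linear action of a vector group $H_1$, in a way that preserves the
value at the origin. Add an invariant coordinate~$w$, use it to
homogenize all $q_{i,j}\in K[V_1]^{H_1}$ to a common positive degree, and
let $\Lambda$ be the row space of the resulting matrix. Consider the
points
\[
  (0,1,0)\quad\text{and}\quad\bigl(0,1,(1,0\upto0)\bigr)\quad\text{of}\quad
  V_1\times K\times K^{m+1}.
\]
They are separated by a $(\Lambda\times H_1)$-invariant if and only if
the machine halts. This follows as in~(a), by homogenizing the $f_j$ to a
common degree in one direction and by setting $w=1$ in the other. A
second application of Lemma~\ref{lLinearize}, to $H_1$ acting on
$V_1\oplus K$, gives a linear action of a unipotent group. Preimages of
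the two points under $\pi$ are separated if and only if the machine
halts.

(c) Let $H_1$ act on $V_1\oplus K^2$, trivially on the second summand.
The invariant ring is a polynomial ring $A[a,b]$, and it does not depend
on the machine. If $Q$ has $s$ rows, set
$g_j:=\sum_{i=1}^sq_{i,j}a^ib^{s-i}$. Comparing terms of degree~$s$ in
$a$ and $b$ shows that $g_0\in(g_1\upto g_m)\subseteq A[a,b]$ if and only
if $Qf=0$ has a solution over $A$ with $f_0=1$. This holds if and only if
the machine halts.
\end{proof}

\end{document}
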